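\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Large deviations for the supermarket model via the comparison principle for a Hamilton--Jacobi equation in infinitely many variables}
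\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the supermarket model, each job joins the shortest of $d$ queues sampled from $n$. For fixed $d\ge2$ and unbounded buffers, we establish the large deviation principle as $n\to\infty$, both for trajectories and for the stationary distribution. The stationary principle holds in $\ell^1$ and its rate function is the Freidlin--Wentzell quasi-potential, which is known to be false for $d=1$.

The result for trajectories covers a class of mean-field birth and death processes. It rests on a comparison principle for Hamilton--Jacobi equations in infinitely many variables, proved with Kraaij's one-sided penalization and a hierarchy of weights.

We also compute, to leading order in $k$, the exponential rate of the probability that a given fraction of the queues holds at least $k$ jobs. It shows a transition between partial and collective overload.
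\end{abstract}

\section{Introduction}

We study $n$ parallel queues under the power-of-$d$-choices rule. Jobs arrive at rate $\lambda n$. Each job inspects $d$ queues chosen at random and joins a shortest one among them, and service times are exponential with mean $1$. This is the \emph{supermarket model} of Vvedenskaya, Dobrushin and Karpelevich \cite{VDK96} and Mitzenmacher \cite{Mi01}. Its state $X_n$ is the sequence whose $i$-th entry is the fraction of queues with at least $i$ jobs. For large $n$, it follows the equation
\begin{equation}\label{eq:ode}
\dot x_i=\mathbf F_i(x):=\lambda(x_{i-1}^d-x_i^d)-(x_i-x_{i+1}),\qquad i\ge1,\quad x_0=1 .
\end{equation}
For $\lambda<1$ and $d\ge2$, the stationary distribution $\pi_n$ concentrates at the fixed point
\[
x_i^*=\lambda^{(d^i-1)/(d-1)} .
\]

Gaussian fluctuations \cite{Gr05}, concentration inequalities \cite{LM06} and moderate deviations \cite{WW} are available for this model. A large deviation principle (LDP) for trajectories has been proved when $d=n$ \cite{BFW21} and when $d$ grows with $n$ \cite{BW25}. For the original model, with $d\ge 2$ fixed, the LDP has to our knowledge remained open, both for trajectories and in equilibrium.

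There are two obstacles. First, the process has infinitely many types of jumps, and the arrival rates vanish in a way that involves several coordinates at once. Second, the usual candidate for the stationary rate function, the quasi-potential, gives the wrong answer already for independent queues \cite{YS24}.

We settle both questions. The trajectories satisfy the LDP with a rate function of the form
\[
I(\gamma)=I_0(\gamma(0))+\int_0^\infty\cL(\gamma(t),\dot\gamma(t))\dd t .
\]
For every $d\ge2$, the measures $\pi_n$ satisfy the LDP in $\ell^1$, and the rate of a state is the least cost of reaching it from $x^*$ in finite time. As an application, we show that for $0<\eps<1$
\[
\lim_{k\to\infty}\lim_{n\to\infty}\frac{-1}{nk}\log\pi_n(x_k\ge\eps)
=\min\Big\{\eps\log\frac1{\lambda\eps^{d-1}},\ \log\frac1\lambda\Big\}.
\]

By the theory of Feng and Kurtz \cite{FK06}, the LDP for trajectories can be reduced to the comparison principle for a Hamilton--Jacobi equation. For particles with finitely many states, Kraaij \cite{Kr15} proved such a principle by doubling the variables and penalizing only the amount by which one measure falls short of the other. With this penalty, a large exponential in the Hamiltonian occurs only for jumps out of a state where there is a shortfall, and for those jumps the rates are ordered favourably.

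His argument needs the vanishing part of the rate out of a state to depend only on the mass of that state. The supermarket model violates this, even with finite buffers. We restore the ordering by penalizing shortfalls at short queues far more heavily than at long queues. A second penalty, supported near one high level, separates the first finitely many coordinates from the others.

Section \ref{sec:results} contains the results, examples and a comparison with earlier work. Section \ref{sec:paths} derives the LDP for trajectories from the comparison principle, and Section \ref{sec:stat} treats the stationary distribution. The comparison principle is proved in Section \ref{sec:comparison}.

\section{Main results}\label{sec:results}

\subsection{Mean-field birth and death processes}

Let
\[
E=\{x=(x_i)_{i\ge1}: 1\ge x_1\ge x_2\ge\dots\ge0\},\qquad \varrho(x,y)^2=\sum_{i\ge1}2^{-i}(x_i-y_i)^2 .
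\]
The metric $\varrho$ induces the product topology and makes $E$ compact. We always put $x_0=1$, and we write
\[
\mu_a(x)=x_a-x_{a+1},\qquad a\ge0,
\]
for the mass at level $a$. Let $E^1=E\cap\ell^1$, with the norm $\|\cdot\|_1$. Let $E_n\subset E^1$ consist of the points whose coordinates are multiples of $1/n$.

Consider $n$ particles on $\{0,1,2,\dots\}$, such that jumps from $a$ to $a\pm1$ occur at total rate $nv_{n,a}^\pm(x)$. These rates vanish when $\mu_a(x)=0$, their sum is bounded for each $n$, and $v_{n,0}^-=0$. With $e_i$ the $i$-th unit vector, the process $X_n$ on $E_n$ has generator
\[
A_nf(x)=n\sum_{i\ge1}\Big\{v_{n,i-1}^+(x)\big[f(x+\tfrac1ne_i)-f(x)\big]+v_{n,i}^-(x)\big[f(x-\tfrac1ne_i)-f(x)\big]\Big\}.
\]

In the supermarket model the particles are the queues. We take $n\ge d$ and allow sampling with or without replacement. In both cases the rates converge to
\begin{equation}\label{eq:rates}
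v_a^+(x)=\lambda(x_a^d-x_{a+1}^d)\quad(a\ge0),\qquad v_a^-(x)=\mu_a(x)\quad(a\ge1).
\end{equation}
For $\lambda<1$ the chain is irreducible and positive recurrent \cite{VDK96,Mi01}, and $\pi_n$ denotes its stationary distribution.

\subsection{Large deviation principles}

The result for trajectories holds under the following condition. It is checked for the supermarket model, with any $\lambda>0$ and $d\ge1$, in Example \ref{ex:super}.

\begin{condition}\label{cond}
There are functions $v_a^\pm=g_a^\pm e^{\kappa_a^\pm}$ on $E$, with $g_0^-=0$, such that
\begin{equation}\label{eq:conv}
\lim_{n\to\infty}\sup_{x\in E_n}\sum_{a,\pm}|v_{n,a}^\pm(x)-v_a^\pm(x)|=0
\end{equation}
and the following hold.
\begin{enumerate}[(a)]
\item Each $g_a^\pm$ is a continuous function of $\mu_0,\dots,\mu_a$, and $0\le g_a^\pm\le C\mu_a$ with $C$ independent of $a$. It either vanishes identically or is positive wherever $\mu_a>0$.
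\item If $\mu_a(x)\le\mu_a(y)$, and $\mu_b(x)\ge\mu_b(y)$ for all $b<a$, then $g_a^\pm(x)\le g_a^\pm(y)$.
\item There is a non-decreasing function $\omega$ with $\omega(0+)=0$ such that, for all $K$,
\[
\sum_{a\le K}|g_a^\pm(x)-g_a^\pm(y)|\le\omega\Big(\sum_{a\le K}|\mu_a(x)-\mu_a(y)|\Big).
\]
\item The family $\{\kappa_a^\pm\}$ is uniformly bounded and equicontinuous on $E$.
\end{enumerate}
\end{condition}

We fix $B$ such that $v_a^\pm\le B\mu_a$, so that the sum of all limiting rates is at most $2B$. For bounded sequences $p$ and arbitrary sequences $w$, the Hamiltonian and the Lagrangian are
\begin{align*}
H(x,p)&=\sum_{i\ge1}\big\{v_{i-1}^+(x)[e^{p_i}-1]+v_i^-(x)[e^{-p_i}-1]\big\},\\
\cL(x,w)&=\sum_{i\ge1}\sup_{q\in\bR}\big\{qw_i-v_{i-1}^+(x)[e^{q}-1]-v_i^-(x)[e^{-q}-1]\big\}.
\end{align*}
We write $\gamma\in\AC$ if $\gamma$ takes values in $E$ and each coordinate is locally absolutely continuous. All LDPs have speed $n$, and a rate function is \emph{good} if its sublevel sets are compact.

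\begin{theorem}\label{thm:path}
Assume Condition \ref{cond}, and let $X_n(0)$ satisfy the LDP on $E$ with rate function $I_0$. Then $X_n$ satisfies the LDP on the Skorokhod space $D_E(\bR^+)$ with the good rate function
\[
I(\gamma)=\begin{cases}I_0(\gamma(0))+\int_0^\infty\cL(\gamma(t),\dot\gamma(t))\dd t&\text{if }\gamma\in\AC,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

This includes every convergent sequence of deterministic initial states, for instance the empty system.

The next two theorems concern the supermarket model. Define the quasi-potential and a weighted norm by
\begin{align*}
V(x,y)&=\inf\Big\{\int_0^T\cL(\gamma,\dot\gamma)\dd t:\ T>0,\ \gamma\in\AC,\ \gamma(0)=x,\ \gamma(T)=y\Big\},\\
\|x\|_*&=\sum_{i\ge1}|x_i|\log(i+2).
\end{align*}

\begin{theorem}\label{thm:stat}
Let $0<\lambda<1$ and $d\ge2$. Then $\pi_n$ satisfies the LDP on $(E^1,\|\cdot\|_1)$ with the good rate function $V(x^*,\cdot)$. Moreover, $V(x^*,x)<\infty$ if and only if $\|x\|_*<\infty$.
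\end{theorem}

The mean queue length $\|x\|_1$ is continuous on $E^1$, so it also satisfies an LDP. To describe the probability of long queues, put
\[
\psi(u)=u\log\frac1{\lambda u^{d-1}},\qquad \psi_*(\eps)=\min_{\eps\le u\le1}\psi(u)=\min\{\psi(\eps),\psi(1)\}.
\]
The last equality holds because $\psi$ is concave.

\begin{theorem}\label{thm:long}
Let $0<\lambda<1$, $d\ge2$ and $0<\eps<1$. For each $k\ge1$,
\[
-\lim_{n\to\infty}\frac1n\log\pi_n(x_k\ge\eps)=J_k(\eps):=\inf\{V(x^*,x):x\in E^1,\ x_k\ge\eps\},
\]
and $\lim_{k\to\infty}J_k(\eps)/k=\psi_*(\eps)$.
\end{theorem}

\begin{remark}
The proof shows that a fraction $u$ of the queues can be lifted at cost $\psi(u)$ per level. If $\lambda\le e^{1-d}$, then $\psi$ is increasing and the best choice is $u=\eps$. If $\lambda>e^{1-d}$, there is a unique $\eps_c\in(0,1)$ with $\psi(\eps_c)=\psi(1)$. For $\eps>\eps_c$ it is cheaper to lift all queues, and the limit depends on neither $\eps$ nor $d$. For $d=2$ and $\lambda=0.9$, the threshold is $\eps_c\approx0.029$.
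\end{remark}

\subsection{The comparison principle}

Let $\cD\subset C(E)$ be the linear span of the $C^1$ functions of finitely many coordinates and the functions $\varrho(\cdot,z)^2$, $z\in E$. For $f\in\cD$, the gradient $\nabla f=(\partial_if)_{i\ge1}$ satisfies $|\partial_if|\le C_f2^{-i}$ on $E$. Given $\tau>0$ and $h\in C(E)$, consider
\begin{equation}\label{eq:HJ}
f(x)-\tau H(x,\nabla f(x))=h(x),\qquad x\in E .
\end{equation}

\begin{definition}\label{def:visc}
A bounded upper semi-continuous function $u$ is a \emph{subsolution} of \eqref{eq:HJ} if $u(x)-\tau H(x,\nabla f(x))\le h(x)$ whenever $f\in\cD$ and $x$ maximizes $u-f$. A bounded lower semi-continuous function $w$ is a \emph{supersolution} if $w(y)-\tau H(y,\nabla f(y))\ge h(y)$ whenever $f\in\cD$ and $y$ minimizes $w-f$.
\end{definition}

In \cite{FK06} the inequalities are required at only one extremal point. This gives the same notion here, since adding $\pm\varrho(\cdot,x)^2$ to $f$ makes an extremum at $x$ unique and does not change $\nabla f(x)$.

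\begin{theorem}\label{thm:comp}
Assume (a)--(d) of Condition \ref{cond}, and let $\tau>0$ and $h\in C(E)$. If $u$ is a subsolution and $w$ a supersolution of \eqref{eq:HJ}, then $u\le w$.
\end{theorem}

\subsection{Examples}

\begin{example}[The supermarket model]\label{ex:super}
Take $\kappa_a^\pm=0$ and let $g_a^\pm$ be the rates \eqref{eq:rates}. The conditions on $g_a^-$ are immediate. For the arrivals,
\[
g_a^+=\lambda\big(x_a^d-(x_a-\mu_a)^d\big),\qquad x_a=1-\sum_{b<a}\mu_b .
\]
This lies between $\lambda\mu_a^d$ and $\lambda d\mu_a$, which gives (a). It is non-decreasing in $\mu_a$ and, by convexity, in $x_a$, which gives (b).

Next, $g_a^+/\lambda$ is the probability that the minimum of $d$ independent queue lengths equals $a$. Coupling these lengths, truncated at $K+1$, gives (c) for $g_a^+$ with $\omega(r)=2\lambda dr$. Finally, the sum in \eqref{eq:conv} is zero for sampling with replacement. Without replacement it is at most $\lambda d^2/n$, because $d$ independent draws contain a repetition with probability at most $d^2/(2n)$.
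\end{example}

\begin{example}[Other routing and service rules]
Suppose that the number of inspected queues is random, at least $1$, and has finite mean and generating function $G$. Then $g_a^+=\lambda(G(x_a)-G(x_{a+1}))$, and the same verification applies. One may also impose a finite buffer by setting $g_a^+=0$ for large $a$, take $g_a^-=s_a\mu_a$ for any bounded service rates $s_a\ge0$, and multiply all rates by factors $e^{\kappa_a^\pm}$ as in (d). No monotonicity is required of these factors.
\end{example}

\subsection{Discussion and relation to earlier work}

\textbf{Load balancing with many servers.}
The closest results are those of Budhiraja, Friedlander and Wu \cite{BFW21} and of Budhiraja and Wu \cite{BW25}, obtained by stochastic control methods. They concern trajectories when the number of choices tends to infinity. In that limit all arrivals go to the lowest occupied level, and the main difficulty is that the rates are discontinuous. For fixed $d$, arrivals occur at infinitely many levels at once, and the rate function is different.

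\smallskip
\textbf{Mean-field jump processes.}
Proofs by comparison with independent particles, as in \cite{Le95,Fe94}, need control of the logarithm of the jump rate of a single particle. Here that rate is of order $x_a^{d-1}$ and has no positive lower bound. Vanishing rates of mass-action type are treated in \cite{DRW16,PR19,AAPR22}. Those results are finite-dimensional, so they bear on the model with finite buffers.

\smallskip
\textbf{The comparison principle.}
We take three ingredients from Kraaij \cite{Kr15}: the one-sided penalty, the splitting of a rate into a monotone factor and a positive continuous factor, and the use of the supersolution to bound the exponential terms. The last goes back to \cite[Lemma 9.3]{FK06}. In \cite{Kr15} the monotone factor depends on $\mu_a$ alone. This excludes the rate $\lambda\mu_a(\mu_a+2x_{a+1})$ of the case $d=2$ near $x_a=0$. What we add is the triangular condition (b), the hierarchy of weights that exploits it, and the passage to infinitely many variables. The auxiliary penalty used for that passage is a localized variant of the containment functions of \cite{FK06,CK17}.

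\smallskip
\textbf{Stationary distributions.}
The quasi-potential is due to Freidlin and Wentzell \cite{FW98}. Borkar and Sundaresan \cite{BS12} treated mean-field models with finitely many states, and we follow their strategy of identifying subsequential rate functions. For countably many states, Yasodharan and Sundaresan \cite{YS24} showed that the quasi-potential can be infinite where the true rate function is finite. One of their examples is the case $d=1$ of our model, and the obstruction is a moment equivalent to $\|x\|_*$. Their positive result concerns particles that step forward or are reset to $0$, and does not cover queues. Theorem \ref{thm:stat} shows that the obstruction disappears once $d\ge2$.

\smallskip
\textbf{Long queues.}
For a fixed number of servers, a competition between partial and collective overload was found by Foley and McDonald \cite{FM01} and by Vvedenskaya and Pechersky \cite{VP08}. Theorem \ref{thm:long} is a counterpart in which the number of servers tends to infinity first.

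\section{Large deviations of trajectories via the Hamilton--Jacobi equation}\label{sec:paths}

\subsection{Convergence of the operators}

Put $H_nf=n^{-1}e^{-nf}A_ne^{nf}$, and $Hf(x)=H(x,\nabla f(x))$ for $f\in\cD$.

\begin{lemma}\label{lem:conv}
Under Condition \ref{cond}, we have $Hf\in C(E)$ and $\sup_{E_n}|H_nf-Hf|\to0$ for all $f\in\cD$.
\end{lemma}

\begin{proof}
The series defining $Hf$ converges uniformly, since $|\partial_if|\le C_f2^{-i}$. The quotients $n[f(x\pm e_i/n)-f(x)]$ converge to $\pm\partial_if(x)$ uniformly in $x$ and $i$. Now use \eqref{eq:conv} and the bound $2B$ on the total rate.
\end{proof}

\subsection{The variational representation}

We use the following special case of Theorem 6.14 and Corollary 8.29 of \cite{FK06}. The assumptions on $\cA$ and $L$ supply Conditions 8.9--8.11 there.

\begin{theorem}[Feng and Kurtz]\label{thm:FK}
Let $E$ be a compact metric space. Let $X_n$ be jump processes with bounded generators on countable sets $E_n\subset E$, and suppose that each point of $E$ is a limit of points $x_n\in E_n$. Let $\cD\subset C(E)$ be a dense linear subspace containing the constants, and let $H:\cD\to C(E)$ satisfy $\sup_{E_n}|H_nf-Hf|\to0$ for $f\in\cD$. Assume the comparison principle for $f-\tau Hf=h$, for all $\tau>0$ and $h\in C(E)$.

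Suppose that there are a Polish space $U$, a linear map $\cA:\cD\to C(E\times U)$ and a function $L:E\times U\to[0,\infty]$ with
\begin{equation}\label{eq:control}
Hf(x)=\sup_{j\in U}\{\cA f(x,j)-L(x,j)\}.
\end{equation}
Call a measurable family $(m_t)$ of probability measures on $U$ a control for $\gamma$ if
\[
f(\gamma(t))-f(\gamma(0))=\int_0^t\!\!\int_U\cA f(\gamma(s),j)\,m_s(\mathrm dj)\dd s\qquad(f\in\cD,\ t\ge0),
\]
with absolutely convergent integrals. Assume that:
\begin{enumerate}[(i)]
\item $L$ has compact sublevel sets;
\item for each $f\in\cD$ we have $|\cA f|\le\chi_f(L)$, where $\chi_f$ is continuous and non-decreasing and $\chi_f(r)/r\to0$ as $r\to\infty$;
\item for each $f\in\cD$ and $x\in E$, some path $\gamma$ starting at $x$ has a control $m_t=\delta_{j(t)}$ such that $j(t)$ attains the supremum in \eqref{eq:control} at $\gamma(t)$.
\end{enumerate}
If $X_n(0)$ satisfies the LDP with rate function $I_0$, then $X_n$ satisfies the LDP on $D_E(\bR^+)$ with the good rate function
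\[
I_0(\gamma(0))+\inf_{m}\int_0^\infty\!\!\int_UL(\gamma(t),j)\,m_t(\mathrm dj)\dd t,
\]
where the infimum is over the controls for $\gamma$.
\end{theorem}

The paths needed in (iii) come from the next lemma.

\begin{lemma}\label{lem:peano}
Let $j_a^\pm\in C(E)$ satisfy $0\le j_a^\pm\le C\mu_a$ and $j_0^-=0$. Then the system $\dot\gamma_i=j_{i-1}^+(\gamma)-j_i^-(\gamma)$, $i\ge1$, has a global solution in $E$ from every starting point.
\end{lemma}

\begin{proof}
An Euler step of size at most $1/(2C)$ keeps all $\mu_a$ and all $x_i$ non-negative, so the Euler polygons stay in $E$. Their coordinates are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem they have a limit point as the step size tends to $0$, and it is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
We apply Theorem \ref{thm:FK}, using Lemma \ref{lem:conv} and Theorem \ref{thm:comp}. Let $U$ be the set of non-negative families $j=(j_a^\pm)$ with $j_0^-=0$ and finite norm $\sum_{a,\pm}2^{-a}j_a^\pm$. Put
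\[
\cA f(x,j)=\sum_{i\ge1}\partial_if(x)(j_{i-1}^+-j_i^-),\qquad L(x,j)=\sum_{a,\pm}\Ent(j_a^\pm\,|\,v_a^\pm(x)),
\]
where
\[
\Ent(j\,|\,v)=j\log(j/v)-j+v=\sup_{q\in\bR}\{qj-v(e^q-1)\}.
\]
Then $\cA f$ is continuous and $L$ is lower semi-continuous. Equation \eqref{eq:control} holds, with the supremum attained at $j_a^+=v_a^+e^{\partial_{a+1}f}$ and $j_a^-=v_a^-e^{-\partial_af}$. Lemma \ref{lem:peano} therefore gives (iii). For every $q>0$,
\begin{equation}\label{eq:flux}
q\sum_{a,\pm}j_a^\pm\le L(x,j)+2Be^q .
\end{equation}
Bounded subsets of $\ell^1$ are relatively compact in the weighted norm, so (i) follows. Optimizing \eqref{eq:flux} over $q\ge1$ gives (ii).

It remains to simplify the rate function. By Jensen's inequality, replacing $m_t$ by the point mass at its mean does not increase the cost. A family $\delta_{j(t)}$ of finite cost is a control for $\gamma$ exactly when $\gamma\in\AC$ and $\dot\gamma_i=j_{i-1}^+-j_i^-$ for all $i$. Convex duality in each coordinate gives
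\begin{equation}\label{eq:Lmin}
\cL(x,w)=\min\{L(x,j):\ j_{i-1}^+-j_i^-=w_i\text{ for all }i\}.
\end{equation}
Where the value is finite, the minimizer is unique by strict convexity, and hence measurable in $(x,w)$. The rate function is thus $I$.
\end{proof}

\section{The stationary distribution}\label{sec:stat}

In this section we consider the supermarket model with $0<\lambda<1$ and $d\ge2$. The sum of all rates \eqref{eq:rates} is then at most $2$.

\subsection{Exponential moments}

Let $S_\eps(x)=\sum_{i\ge1}\min\{x_i,\eps\}$. When $\eps n$ is an integer, $nS_\eps$ is the number of jobs in the $\eps n$ longest queues. We bound its exponential moments using the following inequality.

\begin{lemma}\label{lem:ineq}
Let $0<\eps\le1$ and $0<\theta\le\psi_*(\eps)/\eps$. Let $T,T_1,\dots,T_d$ be independent and identically distributed, with finitely many values in $[0,\theta]$ and $\bE T\le\theta\eps$. Then
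\[
\lambda\,\bE\big[e^{\min_jT_j}-1\big]\le\bE\big[1-e^{-T}\big].
\]
\end{lemma}

\begin{proof}
The left side minus the right side equals
\[
\cF=\int_0^\theta\big[\lambda\,\mathbb P(T>t)^de^t-\mathbb P(T>t)e^{-t}\big]\dd t,
\]
which is convex in the law of $T$. Put $c=\bE T$. The laws on a given finite set with mean $c$ form a polytope whose vertices have at most two atoms. It therefore suffices to treat such laws.

Suppose that $T$ equals $t>c$ with probability $b$, and equals $s\in[0,c]$ otherwise. Then $(1-b)(t-s)=t-c$. Keep $t$ and $c$ fixed and use $\zeta=e^s\in[1,e^c]$ as the parameter. Both
\begin{align*}
\bE e^{-T}&=e^{-t}+(t-c)\int_0^1e^{-(1-r)t}\zeta^{-r}\dd r,\\
b(e^t-\zeta)&=e^t-\zeta-(t-c)\int_0^1e^{(1-r)t}\zeta^{r}\dd r
\end{align*}
are convex in $\zeta$. The map $(y,z)\mapsto y^d/z^{d-1}$ is convex for $y\ge0$, $z>0$, and is non-decreasing in $y$. Hence
\[
\bE e^{\min_jT_j}=\zeta+\frac{[b(e^t-\zeta)]^d}{(e^t-\zeta)^{d-1}}
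\]
is convex in $\zeta$ as well. So $\cF$ is largest at $s=0$ or at $s=c$, and in the second case $T$ is constant.

We are left with laws $u\delta_t+(1-u)\delta_0$, where $0<u\le1$, $t\le\theta$ and $ut\le\theta\eps$. For these,
\[
\cF=u(1-e^{-t})(\lambda u^{d-1}e^t-1),
\]
which is non-positive if $t\le\psi(u)/u$. If $u\le\eps$, then $t\le\theta\le\psi(\eps)/\eps\le\psi(u)/u$. If $u\ge\eps$, then $ut\le\psi_*(\eps)\le\psi(u)$.
\end{proof}

\begin{proposition}\label{prop:mom}
Let $0<\eps_0\le1$ and $0<\theta<\psi_*(\eps_0)/\eps_0$. There is a constant $C$ such that, for all $n\ge d$ and $0<\eps\le\eps_0$,
\[
\int e^{n\theta S_\eps}\dd\pi_n\le2n\exp\{Cn\eps\log(2/\eps)\}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: constants.} Choose $\lambda'\in(\lambda,1)$ and $\theta'>\theta$ such that Lemma \ref{lem:ineq} applies to the triple $(\lambda',\theta',\eps_0)$. Choose $\beta\in(1,2)$ with
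\[
\lambda(e^{\beta t}-1)\le\sqrt{\lambda\lambda'}\,(e^t-1)\qquad(0\le t\le\theta).
\]
On $[0,\theta]$, the function $1-e^{-t}$ is bounded below by a positive multiple of $t$. By the lemma, there is thus $\delta\in(0,1)$ with $(1+\delta)\theta\le\theta'$ such that
\begin{equation}\label{eq:strict}
\lambda\,\bE\big[e^{\beta\min_jT_j}-1\big]-\bE\big[1-e^{-T}\big]\le-4\delta\,\bE T
\end{equation}
whenever $T$ has finitely many values in $[0,\theta]$ and $\bE T\le\theta'\eps_0$. These constants do not depend on $n$ or $\eps$.

\emph{Step 2: a Lyapunov function.} Let $m_0=m_0(\eps)\ge1$ be the least integer with $\beta^{-m_0}\le\delta\eps$. For $m\ge m_0$ and $i\ge0$, put
\[
p_i^m=\theta\min\{1,\beta^{i-m}\},\qquad f_m(x)=\theta\eps m+\sum_{i\ge1}p_i^mx_i,\qquad \Phi=\min_{m\ge m_0}f_m .
\]
Then $p_0^m\le\delta\theta\eps$. Also $\Phi\ge\theta S_\eps$, because $f_m\ge\theta\eps m+\theta\sum_{i>m}x_i$.

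Fix $x\in E_n$ and let $\xi$ have law $(\mu_a(x))_{a\ge0}$. Since $p_i^{m+1}=p_{i-1}^m$,
\[
f_m(x)-f_{m+1}(x)=\bE p_\xi^m-p_0^m-\theta\eps .
\]
Let $m$ be the smallest minimizer in the definition of $\Phi(x)$, and put $T=p_\xi^m$. Comparison with $m+1$ gives $\bE T\le(1+\delta)\theta\eps\le\theta'\eps_0$. If $m>m_0$, comparison with $m-1$ gives $\beta\,\bE T\ge\bE p_\xi^{m-1}\ge\theta\eps$.

As $\Phi\le f_m$ with equality at $x$, we have $H_n\Phi(x)\le H_nf_m(x)$. Under either sampling rule, the shortest inspected queue has length at least $a$ with probability at most $x_a^d$. Moreover, $p_a^m$ is non-decreasing in $a$ and $p_{a+1}^m\le\beta p_a^m$. Hence, by \eqref{eq:strict},
\[
H_n\Phi(x)\le\lambda\,\bE\big[e^{\beta\min_jT_j}-1\big]-\bE\big[1-e^{-T}\big]+p_0^m\le-4\delta\,\bE T+\delta\theta\eps .
\]
The term $p_0^m$ accounts for the absence of departures from empty queues. Let $\cB$ be the set of $x\in E_n$ at which $\bE T<\theta\eps/2$. We have shown that
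\[
A_ne^{n\Phi}\le n\delta\theta\eps\,(2\cdot\mathbf 1_{\cB}-1)\,e^{n\Phi}.
\]
For a positive recurrent chain, an inequality $A_nF\le G_1-G_2$ between non-negative functions implies $\int G_2\dd\pi_n\le\int G_1\dd\pi_n$. This follows from Dynkin's formula and the ergodic theorem; see \cite{GZ08}. Therefore
\begin{equation}\label{eq:foster}
\int e^{n\theta S_\eps}\dd\pi_n\le\int e^{n\Phi}\dd\pi_n\le2\int_{\cB}e^{n\Phi}\dd\pi_n .
\end{equation}

\emph{Step 3: iteration in $\eps$.} On $\cB$ we have $m=m_0$, because $\beta<2$. By Markov's inequality, $p_i^{m_0}x_i\le\bE T<\theta\eps/2$ for all $i$. In particular $x_i<\eps/2$ for $i\ge m_0$, and so
\[
\Phi\le2\theta\eps m_0+\theta\sum_{i\ge m_0}x_i\le2\theta\eps m_0+\theta S_{\eps/2}\qquad\text{on }\cB .
\]
If $\eps\le2/n$, the sum in the middle is zero. Write $Z(\eps)$ for the left side of \eqref{eq:foster}. We obtain
\[
Z(\eps)\le2e^{2n\theta\eps m_0(\eps)}Z(\eps/2),
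\]
where the last factor may be omitted if $\eps\le2/n$. Iterate until this happens. The factors $2$ multiply to at most $2n$, and $\sum_{k\ge0}2^{-k}\eps\,m_0(2^{-k}\eps)\le C\eps\log(2/\eps)$.
\end{proof}

\begin{corollary}\label{cor:tight}
The measures $\pi_n$ are exponentially tight on $E^1$.
\end{corollary}

\begin{proof}
Since $d\ge2$, we have $\psi_*(\eps)/\eps\to\infty$ as $\eps\to0$, so every $\theta$ is allowed in Proposition \ref{prop:mom} when $\eps_0$ is small. Given $\eta,M>0$, take $\theta=(M+1)/\eta$. Then take $\eps\le\eps_0$ with $C\eps\log(2/\eps)\le1$, and $K\ge\eta/\eps$. As $S_\eps(x)\ge\min\{K\eps,\sum_{i>K}x_i\}$, we get
\[
\pi_n\Big(\sum_{i>K}x_i>\eta\Big)\le2ne^{-nM}\qquad\text{for all }n\ge d .
\]
Apply this with $(\eta,M)$ replaced by $(1/l,M+l)$ to obtain levels $K_l$, $l\ge1$. The set $\{x:\sum_{i>K_l}x_i\le1/l\text{ for all }l\}$ is compact in $E^1$, and its complement has probability at most $2ne^{-nM}$.
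\end{proof}

\subsection{Estimates on trajectories}

The first lemma is known \cite{VDK96,Mi01}. We include the short argument.

\begin{lemma}\label{lem:ode}
Every solution of \eqref{eq:ode} in $E^1$ converges coordinatewise to $x^*$.
\end{lemma}

\begin{proof}
Put $s_i=|x_i-x_i^*|$ and $t_i=\lambda|x_i^d-(x_i^*)^d|$, so that $t_0=0$. Almost everywhere, $\dot s_i\le t_{i-1}-t_i-s_i+s_{i+1}$. Sum over $i\le K$, integrate over a bounded time interval and let $K\to\infty$. This yields $\int_0^\infty s_1\dd t\le\|x(0)-x^*\|_1$. All coordinates have bounded first and second derivatives, so $x_1\to x_1^*$. If the first $i$ coordinates converge to those of $x^*$, then $\dot x_i\to0$, and the $i$-th equation gives $x_{i+1}\to x_{i+1}^*$.
\end{proof}

The next lemma shows that the norm $\|\cdot\|_*$ controls the cost of moving between states.

\begin{lemma}\label{lem:move}
Let $x,y\in E$ with $\|x\|_*,\|y\|_*<\infty$. Then $V(x,y)<\infty$. For fixed $x$, we have $V(x,y)\to0$ as $\|y-x\|_*\to0$.
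\end{lemma}

\begin{proof}
Let $r_i=(i+1)^{-2}$, so that $\|r\|_*<\infty$ and $\mu_a(r)\ge(a+2)^{-3}$. For $0<\eta\le1$, put $z=(1-\eta)x+\eta r$. Move linearly from $x$ to $z$ in time $\eta$, and then linearly from $z$ to $y$ in time $\eta$.

Consider one of the two legs, with displacement $\Delta$. In \eqref{eq:Lmin}, use for coordinate $i$ only the flux in the required direction. Its size is $|\Delta_i|/\eta\le1/\eta$. When $z$ has weight $s$ in the current position, both $v_{i-1}^+$ and $v_i^-$ are at least $\lambda(s\eta)^d(i+2)^{-3d}$. Since $\Ent(j\,|\,v)\le j\log(j/v)+v$, the cost of the leg is at most
\[
2\eta+\sum_{i\ge1}|\Delta_i|\int_0^1\log\frac{(i+2)^{3d}}{\lambda s^d\eta^{d+1}}\dd s\le2\eta+C\|\Delta\|_*\log(e/\eta).
\]
Here $\|\Delta\|_*\le\|y-x\|_*+\eta\|r-x\|_*$. This proves finiteness. For the second claim, let $\|y-x\|_*\to0$ and then $\eta\to0$.
\end{proof}

Conversely, a path of finite cost cannot build up a tail of infinite $\|\cdot\|_*$-norm, however long it runs. To prove this, we penalize only the excess over a geometric barrier.

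\begin{lemma}\label{lem:barrier}
Let $M>0$, and let $R>K\ge4dM$ be integers. For $i\ge K$, put
\[
z_i=\frac MK2^{K-i},\qquad p_i=\frac12\log\frac{\min\{i,R\}}K,\qquad\text{and let}\quad \Theta_R(x)=\sum_{i>K}p_i(x_i-z_i)^+ .
\]
If $\gamma\in\AC$ and $\|\gamma(t)\|_1\le M$ on $[T_1,T_2]$, then
\[
\Theta_R(\gamma(T_2))-\Theta_R(\gamma(T_1))\le\int_{T_1}^{T_2}\cL(\gamma,\dot\gamma)\dd t .
\]
\end{lemma}

\begin{proof}
We may assume that the cost is finite. Then $\|\dot\gamma\|_1$ is integrable, by \eqref{eq:flux} and \eqref{eq:Lmin}. Write $x=\gamma(t)$ and $N=\{i>K:x_i>z_i\}$. For almost every $t$,
\[
\frac{\mathrm d}{\mathrm dt}\Theta_R(\gamma)=\sum_{i\in N}p_i\dot\gamma_i\le\cL(x,\dot\gamma)+Q,
\]
where
\[
Q=\sum_{i\in N}\big\{\lambda(x_{i-1}^d-x_i^d)(e^{p_i}-1)-(x_i-x_{i+1})(1-e^{-p_i})\big\}.
\]
We show that $Q\le0$.

For $i\ge K$, put $s_i=(x_i-z_i)^+$ and $t_i=(x_i^d-z_i^d)^+$. Since $x_i\le M/i$ and $d\ge2$, we have $s_K=t_K=0$ and $t_i\le(dM/i)s_i$. For $i\in N$,
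\[
x_{i-1}^d-x_i^d\le t_{i-1}-t_i+z_{i-1}^d,\qquad x_i-x_{i+1}\ge s_i-s_{i+1}+z_{i-1}/4 .
\]
The terms involving $z$ contribute $(1-e^{-p_i})(\lambda e^{p_i}z_{i-1}^d-z_{i-1}/4)$. This is non-positive, because $e^{p_i}z_{i-1}\le2M/K\le1/4$. The remaining terms are
\[
\lambda(t_{i-1}-t_i)(e^{p_i}-1)-(s_i-s_{i+1})(1-e^{-p_i}).
\]
For $i>K$ outside $N$ this expression is non-negative, since $s_i=t_i=0$. We may therefore sum it over all $i>K$. Summation by parts, with $t_K=p_K=0$, gives
\[
Q\le\sum_{i>K}s_i\Big\{\frac{dM}i\big(e^{p_{i+1}}-e^{p_i}\big)-\big(e^{-p_{i-1}}-e^{-p_i}\big)\Big\}.
\]
For $i\ge R$ the first difference vanishes. For $K<i<R$, the first difference is at most $\frac12(iK)^{-1/2}$ and the second is at least $\frac12K^{1/2}i^{-3/2}$. As $dM\le K$, every term is non-positive.
\end{proof}

\subsection{Identification of the rate function}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
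An exponentially tight sequence on a Polish space has a subsequence that satisfies an LDP with a good rate function \cite[Theorem 3.7]{FK06}. By Corollary \ref{cor:tight}, it suffices to show that any such subsequential rate function $W$ of $\pi_n$ on $E^1$ equals $V(x^*,\cdot)$. Put $W=\infty$ on $E\setminus E^1$, so that the LDP also holds on $E$.

\emph{Step 1: stationarity.} Apply Theorem \ref{thm:path} along the subsequence, with $X_n(0)$ distributed as $\pi_n$. Evaluation at time $T$ is continuous at every path of finite rate, and any path can be continued at zero cost by Lemma \ref{lem:peano}. Since $X_n(T)$ has law $\pi_n$, the contraction principle gives
\begin{equation}\label{eq:inv}
W(y)=\min\Big\{W(\gamma(0))+\int_0^T\cL(\gamma,\dot\gamma)\dd t:\ \gamma\in\AC,\ \gamma(T)=y\Big\}.
\end{equation}
In particular $W(y)\le W(x)+V(x,y)$.

Fix $y$ with $W(y)<\infty$. Concatenating minimizers of \eqref{eq:inv} for $T=1$, we obtain a path $\gamma$ on $(-\infty,0]$ with $\gamma(0)=y$ and
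\[
W(\gamma(-t))+\int_{-t}^0\cL(\gamma,\dot\gamma)\dd s\le W(y)\qquad(t\ge0).
\]
This holds by construction at integer times, and by \eqref{eq:inv} in between. So $\gamma$ stays in the $\ell^1$-compact set $\mathcal K=\{W\le W(y)\}$, and
\[
c(t):=\int_{-\infty}^{-t}\cL(\gamma,\dot\gamma)\dd s\le W(y),\qquad \lim_{t\to\infty}c(t)=0 .
\]

\emph{Step 2: the path comes from $x^*$.} For every $\eta>0$ there is $C_\eta$ with $|j-v|\le\eta v+C_\eta\Ent(j\,|\,v)$. By \eqref{eq:Lmin}, it follows that for fixed $T$
\[
\lim_{k\to\infty}\int_{-k}^{-k+T}\|\dot\gamma-\mathbf F(\gamma)\|_1\dd t=0 .
\]
Take a subsequence along which $\gamma(-k)$ converges in $\mathcal K$. The field $\mathbf F$ is Lipschitz on $E^1$. By Gronwall's lemma, the paths $\gamma(\cdot-k)$ converge in $\ell^1$, locally uniformly on $\bR^+$, to a solution of \eqref{eq:ode} in $\mathcal K$. By Lemma \ref{lem:ode} and compactness, this solution tends to $x^*$ in $\ell^1$. Hence there are times $t_l\to\infty$ with $\|\gamma(-t_l)-x^*\|_1\to0$.

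In particular $x^*\in\mathcal K$. As $y$ was arbitrary and $\min W=0$, this shows that $W(x^*)=0$. Thus $W\le V(x^*,\cdot)$.

\emph{Step 3: convergence in the weighted norm.} Let $M$ bound $\|\cdot\|_1$ on $\mathcal K$, and take $K$ and $z$ as in Lemma \ref{lem:barrier}. We have $x_K^*\le M/K\le1/2$ and $x_{i+1}^*=\lambda(x_i^*)^d$. So $x_i^*\le z_i$ for all $i\ge K$, and $\Theta_R(x^*)=0$. The function $\Theta_R$ is continuous on $E^1$. Apply the lemma on $[-t_l,-t]$, let $l\to\infty$, and then let $R\to\infty$. We find
\[
\frac12\sum_{i>K}(\gamma_i(-t)-z_i)^+\log\frac iK\le c(t)\qquad(t\ge0).
\]
Consequently there is $C_K$ such that, for all $K'\ge2K$,
\[
\sum_{i>K'}\gamma_i(-t)\log(i+2)\le C_K\,c(t)+\sum_{i>K'}z_i\log(i+2).
\]
With $t=0$, this shows that $\|y\|_*<\infty$. With $t=t_l$, it shows that $\|\gamma(-t_l)-x^*\|_*\to0$. By Lemma \ref{lem:move},
\[
V(x^*,y)\le V(x^*,\gamma(-t_l))+W(y)\longrightarrow W(y).
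\]
So $W=V(x^*,\cdot)$, and this function is finite only where $\|\cdot\|_*$ is finite. The converse is part of Lemma \ref{lem:move}.
\end{proof}

\subsection{The cost of long queues}

\begin{proof}[Proof of Theorem \ref{thm:long}]
\emph{The limit in $n$.} Suppose that $x_k\ge\eps$ and $V(x^*,x)<\infty$. The point $y=(1-\eta)x+\eta(e_1+\dots+e_k)$ has $y_k>\eps$, and $V(x,y)\to0$ as $\eta\to0$ by Lemma \ref{lem:move}. So $V(x^*,\cdot)$ has the same infimum over the closed set $\{x_k\ge\eps\}$ and the open set $\{x_k>\eps\}$. Theorem \ref{thm:stat} now gives the first claim.

\emph{Lower bound on $J_k$.} If $x_k\ge\eps$, then $S_\eps(x)\ge k\eps$. For $0<\theta<\psi_*(\eps)/\eps$, Proposition \ref{prop:mom} therefore gives $J_k(\eps)\ge\theta\eps k-C$, with $C$ independent of $k$. Hence $\liminf_kJ_k(\eps)/k\ge\psi_*(\eps)$.

\emph{Upper bound on $J_k$.} Fix $u\in(\eps,1]$ and put $\rho=\lambda u^{d-1}<1$. We change the rates only for the longest fraction $u$ of the queues. For $i\ge0$ let $y_i=\min\{x_i/u,1\}$, and set
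\[
\hat v_a^+=\lambda u^d(y_a^d-y_{a+1}^d)\quad(a\ge0),\qquad \hat v_a^-=u(y_a-y_{a+1})\quad(a\ge1),\qquad \hat v_0^-=0 .
\]
Then $0\le\hat v_a^\pm\le v_a^\pm$. Let $\gamma$ be a path from $x^*$ given by Lemma \ref{lem:peano} for the fluxes
\[
j_a^\pm=v_a^\pm-\hat v_a^\pm+\rho^{\mp1}\hat v_a^\pm .
\]
The function $\Ent$ is convex and homogeneous of degree one, hence subadditive. So $\Ent(j_a^\pm|v_a^\pm)\le\hat v_a^\pm\Ent(\rho^{\mp1}|1)$, and
\begin{equation}\label{eq:unitcost}
\cL(\gamma,\dot\gamma)\le\rho u\Ent(\rho^{-1}\,|\,1)+u\Ent(\rho\,|\,1)=(1-\rho)\psi(u).
\end{equation}

Along $\gamma$ we have, almost everywhere,
\[
\dot y_i\ge y_{i-1}^d-y_i^d-\rho(y_i-y_{i+1}).
\]
Indeed, if $\gamma_i<u$, then $j_{i-1}^+\ge\rho^{-1}\hat v_{i-1}^+$ and $j_i^-=\rho\hat v_i^-$. If $\gamma_i\ge u$, the left side vanishes and the right side is non-positive.

For $s>0$, put $G(t)=\sum_{i\ge1}e^{-si}(1-y_i(t))$. Sum by parts, using $y_0=1$ and $1-y_i^d\ge1-y_i$. This gives
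\[
\dot G\le-r(s)G,\qquad r(s)=1-e^{-s}-\rho(e^s-1).
\]
Given $0<\sigma<1-\rho$, choose $s$ so small that $r(s)>s\sigma$. Then
\[
1-y_k(k/\sigma)\le G(0)\,e^{sk-r(s)k/\sigma}\longrightarrow0\qquad(k\to\infty).
\]
For large $k$ we thus have $\gamma_k(k/\sigma)>\eps$, and \eqref{eq:unitcost} yields $J_k(\eps)\le k(1-\rho)\psi(u)/\sigma$. Let $\sigma\uparrow1-\rho$ and take the infimum over $u$.
\end{proof}

\section{The comparison principle}\label{sec:comparison}

We double the variables as in \cite{CIL92}, with the one-sided penalty of \cite{Kr15}. For $x,y\in E$, write
\[
\delta_a(x,y)=(\mu_a(y)-\mu_a(x))^+
\]
for the shortfall of $x$ at level $a$. The next lemma says that a shortfall at level $a$ nearly orders the rates out of $a$, provided that the shortfalls at lower levels are much smaller.

\begin{lemma}\label{lem:order}
For $a\ge0$ and $\eps,s>0$ there is $\eta=\eta(a,\eps,s)>0$ with the following property. If $\delta_a(x,y)\ge s$, and $\delta_b(x,y)\le\eta$ for all $b<a$, then $g_a^\pm(x)\le e^\eps g_a^\pm(y)$.
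\end{lemma}

\begin{proof}
Fix a sign, and assume that $g_a^\pm$ is not identically zero. If no $\eta$ works, compactness and continuity give $x,y$ with
\[
\delta_a(x,y)\ge s,\qquad \delta_b(x,y)=0\quad(b<a),\qquad g_a^\pm(x)\ge e^\eps g_a^\pm(y).
\]
Since $\mu_a(y)\ge s$, part (a) of Condition \ref{cond} gives $g_a^\pm(y)>0$. Part (b) gives $g_a^\pm(x)\le g_a^\pm(y)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $M=1+2\|u\|_\infty+2\|w\|_\infty$. Fix $z\in E$ and $\eps\in(0,1)$. We show that $u(z)-w(z)\le C\eps$. Throughout, $C$ depends only on $M$, $\|h\|_\infty$, $\tau$, $B$ and the bound on the $\kappa_a^\pm$.

\emph{Step 1: the parameters.} They are chosen in the following order.
\begin{enumerate}[1.]
\item Choose $r>0$ and $K_0$ such that $\omega(4r)\le\eps$ and such that, for $K\ge K_0$, the inequality
\begin{equation}\label{eq:close}
\sum_{a\le K}|\mu_a(x)-\mu_a(y)|\le4r
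\end{equation}
implies $|h(x)-h(y)|\le\eps$ and $|\kappa_a^\pm(x)-\kappa_a^\pm(y)|\le\eps$ for all $a$. This is possible because \eqref{eq:close} gives $\varrho(x,y)^2\le16r^2+2^{-K}$.
\item Put $\alpha=2M/r^2$ and $R=Me^\alpha/\eps$.
\item Choose $K\ge K_0$ so large that the function
\[
\Upsilon(x)=\sum_{a\ge0}\big(R-\eps|a-K-1|\big)^+\mu_a(x)
\]
satisfies $\Upsilon(z)\le\eps/2$. This is possible because $\sum_a\mu_a(z)\le1$.
\item Choose $\alpha_K,\alpha_{K-1},\dots,\alpha_0$ successively, so large that for each $b\le K$
\[
\sqrt{2M/\alpha_b}\le\frac r{K+1}\qquad\text{and}\qquad\sqrt{2M/\alpha_b}\le\eta(a,\eps,1/\alpha_a)\quad(b<a\le K).
\]
\end{enumerate}

\emph{Step 2: doubling the variables.} Define
\[
\Psi(x,y)=\frac12\sum_{a\le K}\alpha_a\delta_a(x,y)^2+\frac\alpha2\big((y_{K+1}-x_{K+1})^+\big)^2 .
\]
Both $\Psi$ and $\Upsilon$ are non-negative $C^1$ functions of finitely many coordinates. Let $(x,y)$ maximize
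\[
u(x)-w(y)-\Psi(x,y)-\Upsilon(x)-\Upsilon(y)
\]
over $E^2$. Comparison with $(z,z)$ gives
\begin{equation}\label{eq:max}
u(z)-w(z)\le u(x)-w(y)+\eps,\qquad \Psi(x,y)+\Upsilon(x)+\Upsilon(y)\le M .
\end{equation}
It follows that
\begin{equation}\label{eq:small}
\begin{gathered}
\delta_b(x,y)\le\sqrt{2M/\alpha_b}\quad(b\le K),\qquad (y_{K+1}-x_{K+1})^+\le r,\\
\mu_{K+1}(x)+\mu_{K+1}(y)\le M/R=\eps e^{-\alpha}.
\end{gathered}
\end{equation}
The vector $(\mu_0(x),\dots,\mu_K(x),x_{K+1})$ and its counterpart for $y$ both have sum $1$. Their $\ell^1$-distance is therefore twice the total shortfall, so \eqref{eq:close} holds. By (c), (d) and the choice of $r$,
\begin{equation}\label{eq:ratesclose}
\sum_{a\le K,\,\pm}|v_a^\pm(x)-v_a^\pm(y)|\le C\eps .
\end{equation}

\emph{Step 3: the viscosity inequalities.} Put
\[
q_a=\alpha_a\delta_a(x,y)\quad(a\le K),\qquad q_a=\alpha(y_{K+1}-x_{K+1})^+\quad(a>K).
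\]
All $q_a$ are non-negative. For a jump from $a$ to $b=a\pm1\ge0$, write $v_{ab}=v_a^\pm$. In the direction of this jump, the derivative of $\Psi(\cdot,y)$ at $x$ and the derivative of $-\Psi(x,\cdot)$ at $y$ both equal $q_a-q_b$. The derivative of $\Upsilon$ is at most $\eps$ in absolute value.

Use the test function $\Psi(\cdot,y)+\Upsilon$ for $u$, and $-\Psi(x,\cdot)-\Upsilon$ for $w$. Summing over all jumps, we get
\begin{align*}
\tau^{-1}(u(x)-h(x))&\le\sum v_{ab}(x)\big[e^{q_a-q_b+\eps}-1\big],\\
\tau^{-1}(w(y)-h(y))&\ge\sum v_{ab}(y)\big[e^{q_a-q_b-\eps}-1\big].
\end{align*}
The second inequality gives a bound that is independent of all parameters from Step 1:
\begin{equation}\label{eq:apriori}
\sum v_{ab}(y)e^{q_a-q_b}\le C .
\end{equation}
Subtracting the two inequalities and using \eqref{eq:max}, we obtain $u(z)-w(z)\le2\eps+\tau\sum D_{ab}$, where
\[
D_{ab}=v_{ab}(x)\big[e^{q_a-q_b+\eps}-1\big]-v_{ab}(y)\big[e^{q_a-q_b-\eps}-1\big].
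\]

\emph{Step 4: four kinds of jumps.}
\begin{enumerate}[(i)]
\item If $a,b>K$, then $q_a=q_b$. So $D_{ab}\le(e^\eps-1)(v_{ab}(x)+v_{ab}(y))$, and these terms sum to at most $C\eps$.
\item If $a=K+1$ and $b=K$, then $q_a-q_b\le\alpha$. By \eqref{eq:small},
\[
D_{ab}\le Be^{\alpha+1}\big(\mu_{K+1}(x)+\mu_{K+1}(y)\big)\le C\eps .
\]
\item If $a\le K$ and $q_a\le1$, then $|e^{q_a-q_b+\eps}-1|\le e^2$. Hence
\[
D_{ab}\le e^2|v_{ab}(x)-v_{ab}(y)|+(e^\eps-e^{-\eps})\,v_{ab}(y)e^{q_a-q_b}.
\]
\item If $a\le K$ and $q_a>1$, then $\delta_a(x,y)>1/\alpha_a$. By \eqref{eq:small} and the choice of the weights, Lemma \ref{lem:order} applies. Together with the bound on $|\kappa_a^\pm(x)-\kappa_a^\pm(y)|$, it gives $v_{ab}(x)\le e^{2\eps}v_{ab}(y)$. Hence
\[
D_{ab}\le|v_{ab}(x)-v_{ab}(y)|+(e^{3\eps}-e^{-\eps})\,v_{ab}(y)e^{q_a-q_b}.
\]
\end{enumerate}
By \eqref{eq:ratesclose} and \eqref{eq:apriori}, the terms in (iii) and (iv) also sum to at most $C\eps$. Thus $u(z)-w(z)\le C\eps$. Since $z$ and $\eps$ were arbitrary, $u\le w$.
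\end{proof}

\end{document}
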